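\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}
\newcommand{\U}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Loewy length and the number of generators of licci ideals}
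\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke, Polini and Ulrich conjectured that the deviation of an $\m$-primary licci ideal $I$ in a regular local ring is at most the largest integer $s$ with $\m^s\not\subset I$. For rings containing $\Q$ we prove this in dimension three, and in every dimension $c$ up to the additive constant $c-2$. As a consequence the deviation is at most $2s$, whatever the dimension.
\end{abstract}
\maketitle

\section{Introduction}

Linkage sorts the ideals of a regular local ring $(S,\m)$ into classes, the simplest being the class of the complete intersections. Recall that proper ideals $I$ and $J$ are \emph{linked} if
\[
\mathfrak a:I=J\qquad\text{and}\qquad \mathfrak a:J=I
\]
for an ideal $\mathfrak a$ generated by a regular sequence, and that $I$ is \emph{licci} if finitely many links lead from it to a complete intersection. Licci ideals are Cohen--Macaulay \cite{PS}. The homogeneous ones also obey a numerical constraint: in codimension $c$, the largest last shift in the resolution exceeds $c-1$ times the initial degree \cite[Corollary 5.13]{HU87}.

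Huneke, Polini and Ulrich recently proposed a second constraint, on the number of generators. Suppose that $\dim S=c$ and that $I$ is $\m$-primary. Write
\[
d(I)=\mu(I)-c,\qquad s(I)=\max\{j\mid \m^j\not\subset I\}.
\]
Thus $d(I)$ is the deviation of $I$, and $s(I)+1$ is the Loewy length of $S/I$.

\begin{conjecture}[{\cite[Conjecture 1.3]{HPUa}}]\label{conj}
If $I$ is licci, then $d(I)\le s(I)$.
\end{conjecture}

This is the strongest of the three conjectures in \cite{HPUa}, and the only one that involves no grading. It is proved there for $c=2$, for Gorenstein ideals when $c=3$ and $S$ contains a field, and for several families of homogeneous ideals. In \cite{HPUb} it is proved for monomial ideals and, in equal characteristic, for ideals containing $\m^3$. In each of these cases one has either a grading or a determinantal or Pfaffian structure theorem. Our main result needs neither.

\begin{theorem}\label{main}
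Let $(S,\m)$ be a regular local ring of dimension $c\ge2$ containing $\Q$, and let $I\ne\m$ be an $\m$-primary licci ideal. Then:
\begin{enumerate}
\item[(a)] $d(I)\le s(I)+c-2$;
\item[(b)] $d(I)\le 2s(I)-1$;
\item[(c)] if $c=3$, then $d(I)\le s(I)$, that is, Conjecture \ref{conj} holds.
\end{enumerate}
\end{theorem}

The three parts are Theorem \ref{general}, Corollary \ref{twice} and Theorem \ref{three}. For comparison, an arbitrary ideal with $s(I)=s$ can need $\binom{s+c}{c-1}$ generators. We know of no earlier bound that is linear in $s(I)$ and valid for all licci ideals, even for $c=3$. The bound in (c) is attained, and the coefficient of $s(I)$ in (a) is optimal. One cannot reduce to the graded case by taking initial forms, since the initial ideal of a licci ideal can violate the inequality (Example \ref{ex}). We do not obtain the full conjecture: for $c\ge4$ we have not been able to remove the term $c-2$, and our proofs use characteristic zero.

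The proof writes the socle of the canonical module of $S/I$ as a product of two Koszul cycles with coefficients of large order. We work with the Kac--Moody algebra of a tree with three arms. The description of licci ideals by Pl\"ucker coordinates for this algebra, in which a link interchanges two arms, is due to Guerrieri, Ni and Weyman. They established it in codimension three \cite{GNW1} and proposed it in general \cite{GNW2}; see also \cite{SW,FNTW}. In Section \ref{sec2} we prove the part of it that we need, and we show that certain Tor classes come from syzygies that are linear in the Pl\"ucker coordinates. In Section \ref{sec3} we turn these syzygies into Koszul cycles by differentiation, a technique that goes back to Herzog \cite{Her} and was applied to socles in \cite{CHPU}. In Sections \ref{sec4} and \ref{sec5} we bound the orders of the resulting Jacobians by comparing elementary divisors in two representations.

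\section{Licci ideals and Pl\"ucker coordinates}\label{sec2}

In this section we set up the representation theory. Our general references are \cite{Kac} and \cite{PK}.

\begin{notation}\label{km}
Fix $c\ge3$ and $d,t\ge1$, and put $q=c-1$. Consider the tree formed by a path $x_1,\dots,x_q$ and two further paths $y_1,\dots,y_d$ and $z_1,\dots,z_t$, where $y_1$ and $z_1$ are joined to $x_q$. We abbreviate $x=x_1$, $y=y_d$ and $z=z_1$. Let $\mathfrak g$ be the associated Kac--Moody algebra over $\Q$, with Chevalley generators $E_i,F_i$ and Weyl group $W$. We enlarge the Cartan subalgebra so that the simple roots $\alpha_i$ and the fundamental weights $\omega_i$ together form a basis of its dual. They span a lattice $\Lambda$. The invariant form is normalized by $(\omega_i,\alpha_j)=\delta_{ij}$ and $(\omega_i,\omega_j)=0$. The stabilizer of $\omega_i$ in $W$ is denoted $W_i$; it is generated by the simple reflections other than $s_i$.

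Let $L(\lambda)$ be the irreducible module with dominant highest weight $\lambda\in\Lambda$. Set
\[
\omega=\omega_x,\qquad V=L(\omega),\qquad Y=L(\omega_y),
\]
with highest weight vectors $v\in V$ and $v_y\in Y$. The \emph{level} of $\mu\in\Lambda$ is $\ell(\mu)=-(\omega_z,\mu)$. For a weight $\mu$ of $L(\omega_i)$ it is the coefficient of $\alpha_z$ in $\omega_i-\mu$. Deleting $z$ leaves a diagram of finite type, so each level of $V$ or $Y$ is finite dimensional. The parts of level zero are the standard representation of $\mathfrak{sl}_{c+d}$ and its dual.

For a $\Q$-algebra $R$, let $\G(R)$ be the group generated by the operators $\exp(aE_i)$ and $\exp(aF_i)$, $a\in R$, on the modules $L(\lambda)\otimes R$. We lift the elements of $W$ to $\G(\Q)$. Let $A=\bigoplus_{j\ge0}L(j\omega)^\vee$ be the sum of the restricted duals, with the Cartan product. It is graded by degree and by level. A \emph{coordinate} is an element $\phi\in A_1$ supported on a single weight space $V_\mu$; we say that it has weight $\mu$ and level $\ell(\phi)=\ell(\mu)$. Evaluation at a point $\xi\in\G(R)v$ is a homomorphism $A\to R$.
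\end{notation}

The Casimir operator shows that the weight components of a point $\xi\in\G(R)v$ satisfy
\begin{equation}\label{cas}
\bigl((\omega,\omega)-(\mu,\mu')\bigr)\,\xi_\mu\otimes\xi_{\mu'}
=\sum_{\alpha\text{ a root}}C_\alpha\,(\xi_{\mu-\alpha}\otimes\xi_{\mu'+\alpha}),
\end{equation}
where $C_\alpha\in\mathfrak g_\alpha\otimes\mathfrak g_{-\alpha}$ is the canonical element \cite{PK}. Over a field, take for $\mu=\mu'$ a vertex of the convex hull of the support of a nonzero solution. Then $(\mu,\mu)=(\omega,\omega)$, so $\mu$ is \emph{extremal}, that is, $\mu\in W\omega$ \cite[Proposition 11.4]{Kac}. The dual statements hold for linear forms in the orbit of the coordinate of weight $\omega$.

Let $\epsilon_1>\dots>\epsilon_{c+d}$ be the weights of $V$ of level zero, with coordinates $f_1,\dots,f_{c+d}$. The $y$-arm and the $z$-arm give a subalgebra $\mathfrak{sl}_{d+1}\times\mathfrak{sl}_{t+1}$. It kills $f_1,\dots,f_q$. The module generated by $f_c$ has a basis $\phi_{ij}$, with $0\le i\le d$ and $0\le j\le t$, on which the subalgebra acts by row and column operations. We may take $\phi_{i0}=f_{c+i}$. Define ideals of $A$ by
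\[
\fC=(f_1,\dots,f_q),\qquad \fA=\fC+(f_c),\qquad
\fI=\fC+(\phi_{00},\dots,\phi_{d0}),\qquad
\fJ=\fC+(\phi_{00},\dots,\phi_{0t}).
\]
We write $\fC(\xi),\dots,\fJ(\xi)$ for their extensions to $R$ under evaluation at $\xi$.

\begin{lemma}\label{plucker}
The sequence $f_1,\dots,f_c$ is regular on $A$, and the $2\times2$ minors of $(\phi_{ij})$ lie in $\fC$.
\end{lemma}

\begin{proof}
By \cite{Lit}, $A_1\otimes\mathbb C$ has a basis $p_\tau$ indexed by the Lakshmibai--Seshadri paths of shape $\omega$, and the standard monomials form a basis of $A\otimes\mathbb C$. Here $p_{\tau_1}\cdots p_{\tau_j}$ is standard if the final direction of each path is at least the initial direction of the next in the Bruhat order.

In that order $\epsilon_1,\dots,\epsilon_c$ form a chain below all other elements of $W\omega$. Every cover of one of them differs from it by exactly one simple root. By the integrality condition on paths, a path with final direction $\epsilon_i$, $i\le c$, is therefore straight, and its basis vector is a multiple of $f_i$. So the standard monomials are the products of an arbitrary monomial in $f_1,\dots,f_c$ with a standard monomial in the other $p_\tau$. This proves the first claim.

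The nodes $x_1,\dots,x_q,y_1,z_1$ give a subalgebra $\mathfrak{so}_{2c+2}$, under which $v$ generates the vector representation. The invariant quadric vanishes on the Cartan square, so it is zero in $A$. Modulo $\fC$ this quadric is a nonzero multiple of $\phi_{00}\phi_{11}-\phi_{01}\phi_{10}$. Row and column operations give the other minors.
\end{proof}

Let $\gamma=\exp(aE_i)$ or $\exp(aF_i)$ act on $A\otimes R$ by $f\mapsto f^\gamma=f\circ\gamma$. If $i\ne y_1$, it preserves $\fJ$. If $i=y_1$, it preserves $\fC$ and $\fI$, and Lemma \ref{plucker} gives
\begin{equation}\label{move}
f_c^\gamma\,\phi_{0j}\equiv f_c\,\phi_{0j}^\gamma \pmod{\fC}\qquad\text{for all }j.
\end{equation}
The same holds with the two arms interchanged.

Let $R$ be a regular local ring containing $\Q$, and let $\xi\in\G(R)v$. We call $\xi$ \emph{regular} if $f_1(\xi),\dots,f_c(\xi)$ is a regular sequence of nonunits. We call it \emph{terminal} if $f_1(\xi),\dots,f_q(\xi)$ is such a sequence and $f_c(\xi)$ is a unit.

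\begin{lemma}\label{walk}
From any regular point one can reach a terminal point, through regular points, by moves $\xi\mapsto\exp(aE_i)\xi$ with $a\in\Q$. At each move one may exclude any finite set of values of $a$.
\end{lemma}

\begin{proof}
A move with $i\ne y_1,z_1$ does not change $\fA(\xi)$. The other moves fix $f_1,\dots,f_q$ and replace $f_c$ by an element of the form $f_c+a\phi$. For all but finitely many $a$ this element avoids the associated primes of $\fC(\xi)$, so the new point is regular or terminal.

Since $V$ is absolutely irreducible, some $f_1(E_{i_n}\cdots E_{i_1}\xi)$ is a unit. Hence the residue of $f_1(\exp(a_nE_{i_n})\cdots\exp(a_1E_{i_1})\xi)$ is a nonzero polynomial in $a_1,\dots,a_n$. Choose $a_1,a_2,\dots$ in turn so that it stays nonzero. The last point is not regular, so some point on the way is terminal.
\end{proof}

Let $\F$ be a minimal bigraded free resolution of $A/\fJ$ over $A$; its terms may have infinite rank. The basis elements of $\F_j$ have degree at least $j$. Let $\mathbf L_j$ be the $\Q$-span of those of degree exactly $j$. The differential maps $\mathbf L_j$ into $A_1\otimes\mathbf L_{j-1}$. Part (c) below is our substitute for the linear resolutions known for Schubert varieties of finite type \cite{IM}.

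\begin{proposition}\label{linear}
Let $R$ be a regular local ring containing $\Q$, with residue field $k$. Let $\xi\in\G(R)v$ be regular, and view $R$ as an $A$-algebra through $\xi$.
\begin{enumerate}
\item[(a)] $\fA(\xi):\fI(\xi)=\fJ(\xi)$ and $\fA(\xi):\fJ(\xi)=\fI(\xi)$. Each of $\fI(\xi)$ and $\fJ(\xi)$ is Cohen--Macaulay of codimension $c$ or is the unit ideal.
\item[(b)] $\F\otimes_AR$ is a free resolution of $R/\fJ(\xi)$.
\item[(c)] Every class in $\Tor_q^R(R/\fJ(\xi),k)=H_q(\F\otimes_Ak)$ is represented by a cycle in $\mathbf L_q\otimes k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements (a) and (b) are trivial at a terminal point. By Lemma \ref{walk} it suffices to show that a move does not affect them.

For the equalities in (a) we may assume by symmetry that $i=y_1$. Let $f,I,J$ be the images of $f_c,\fI,\fJ$ in $R/\fC(\xi)$. The equalities say that the fractional ideals $I$ and $f^{-1}J$ are dual to each other. By \eqref{move}, neither of these changes. The Cohen--Macaulay property then follows from \cite{PS}, because each move fixes one of the two ideals.

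For (b) only $i=y_1$ matters. The Koszul complex resolving $A/\fC$ stays acyclic over $R$. So (b) says that $\Tor^A_{>0}(\fJ/\fC,R)=0$ and that $(\fJ/\fC)\otimes_AR\to R/\fC(\xi)$ is injective. By \eqref{move} and Lemma \ref{plucker}, multiplication by $f_c^\gamma/f_c$ is an isomorphism
\begin{equation}\label{bil}
\fJ/\fC\cong\fJ^\gamma/\fC .
\end{equation}
The two maps to $R/\fC(\xi)$ have the same kernel, since $f_c(\xi)$ and $f_c^\gamma(\xi)$ are nonzerodivisors in that ring. This proves (b).

For (c), let $\mathbf P$ be a complex of graded free modules over $A$ or $A\otimes R$. Write $\mathbf P^{>}$ for its quotient by the subcomplex generated in degrees at most $q$. This construction respects homotopies and mapping cones, and it sends the Koszul complex of $f_1,\dots,f_q$ to zero. The isomorphism \eqref{bil} holds over $A\otimes R$ for every $a\in R$. It follows that $\F^>\otimes_\Q R$ is homotopy equivalent to its base change along any generator of $\G(R)$, and hence along any element of $\G(R)$.

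Consequently $\F^>$ evaluated at $\xi$ is homotopy equivalent to $\F^>$ evaluated at $v$. The latter complex is extended from $\Q$, so it is homotopy equivalent to a complex $\mathbf H$ of free $R$-modules with zero differential. The component of degree $q$ of the map $\F\otimes_AR\to\mathbf H$ is a coboundary, because $\Ext_R^q(R/\fJ(\xi),\mathbf H_q)=0$ by grade. Thus $H_q(\F\otimes k)\to H_q(\F^>\otimes k)$ is zero. Now (c) follows from the long exact sequence.
\end{proof}

For $\sigma\in W$, let $\Phi(\sigma)$ be the finite set of positive roots $\alpha$ with $\sigma^{-1}\alpha<0$. Their root vectors $E_\alpha$ span the Lie algebra of a unipotent group $N_\sigma$. For any ordering of $\Phi(\sigma)$, an element of $N_\sigma$ is uniquely a product $\prod\exp(a_\alpha E_\alpha)$. We write $N_\sigma(\m)$ for the subgroup where all $a_\alpha$ lie in $\m$. For $c=3$ the next result is contained in \cite{GNW1}.

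\begin{proposition}\label{model}
Let $(S,\m)$ be a regular local ring containing $\Q$, and let $I$ be a licci ideal of codimension $c\ge3$. Then $I=\fI(u\sigma v)$ for some $d$ and $t$, some $\sigma$ of minimal length in $W_z\sigma W_x$, and some $u\in N_\sigma(\m)$.
\end{proposition}

\begin{proof}
We first show that $I=\fI(\xi)$ for some $\xi\in\G(S)v$. For a complete intersection $(a_1,\dots,a_c)$, take the vector with $f_i=a_i$ for $i\le c$, with $\phi_{01}=1$, and with all other weight components zero. It lies in $SL_{c+t}(S)v$.

Suppose next that $I=\fI(\xi)$ and that $a_1,\dots,a_c$ is a regular sequence in $I$. Lengthen the $y$-arm by $c$ nodes. The $c$ new generators of $\fI$ vanish at $\xi$. Elementary operations over $S$ make their values equal to $a_1,\dots,a_c$ and then move them to the first $c$ places, without changing $\fI(\xi)$. Now $\fJ(\xi)=(a_1,\dots,a_c):I$ by Proposition \ref{linear}(a). Interchanging the arms and using induction on the number of links proves our first assertion.

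The negative unipotent group, its completion, and $W_z$ do not change $\fI(\xi)$. By the Birkhoff decomposition over $S/\m$ \cite{PK}, we may thus assume that $\xi$ is congruent modulo $\m$ to a unit multiple of $\sigma v$, with $\sigma$ minimal in its double coset. Then $\xi$ lies in the standard chart around $\sigma v$. This chart is the product of $N_\sigma$ and a subgroup of the completed negative unipotent group (\cite{Kas}; see also \cite[\S2.3]{GNW1}). So $\xi$ is a unit multiple of $u'u\sigma v$, with $u'$ in that subgroup and $u\in N_\sigma(\m)$.
\end{proof}

\section{Koszul cycles of large order}\label{sec3}

In this section we reduce a lower bound for $s(I)$ to estimates for Jacobians of coordinates.

\begin{notation}\label{setup}
Let $(S,\m,k)$ be a regular local ring of dimension $c\ge3$ containing $\Q$. Let $I$ be an $\m$-primary licci ideal with $d(I)\ge q$. Write $I=\fI(u\sigma v)$ as in Proposition \ref{model}, with $d$ as small as possible. Then $d\ge d(I)\ge q$. Also $\sigma\notin W_y$, for otherwise we could delete the node $y$.

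The \emph{depth} of $\mu\in\Lambda$ is $p(\mu)=-(\sigma\omega,\mu)$. It is nonnegative on the weights of $V$ and $Y$. Since $\sigma$ is minimal in its double coset, $\ell(\alpha)<0<p(\alpha)$ for $\alpha\in\Phi(\sigma)$.

No weight of $Y$ has both level and depth zero. Indeed, such a weight would lie in $W_z\omega_y\cap\sigma W_x\omega_y$. Then $W_z\sigma W_x$ would meet $W_y$, and its minimal element $\sigma$ would lie in $W_y$.

Let $r\ge1$ be the least level of a weight of $Y$ of depth zero. Let $\theta$ be the least number such that
\begin{equation}\label{line}
\ell(\mu)/r+\theta\,p(\mu)\ge1\qquad\text{for all weights $\mu$ of }Y.
\end{equation}
Only finitely many weights have level less than $r$, so $\theta$ is rational and $0<\theta\le1$. Equality holds in \eqref{line} for a weight of positive depth. Every weight is a convex combination of extremal ones \cite[Proposition 11.3]{Kac}, so equality holds for some $\varpi\in W\omega_y$ of positive depth. Put $P=p(\varpi)$. Then $\theta P\le1$ and $\ell(\varpi)<r$.

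Let $\alpha\in\Phi(\sigma)$. If $(\varpi,\alpha)>0$ then $\varpi-\alpha$ is a weight of $Y$, and if $(\varpi,\alpha)<0$ then $\varpi+\alpha$ is one. Therefore
\begin{equation}\label{light}
(\varpi,\alpha)>0\ \Longrightarrow\ p(\alpha)\le P,\qquad\qquad
(\varpi,\alpha)<0\ \Longrightarrow\ -\ell(\alpha)<r .
\end{equation}
Write $u=\prod\exp(a_\alpha E_\alpha)=u_-u_0u_+$, where the three factors collect the roots with $(\varpi,\alpha)$ negative, zero and positive. Replace the parameters $a_\alpha$ of $u_+$ by variables $X_\alpha$, and set
\[
R=S[X_\alpha],\qquad \deg X_\alpha=(\varpi,\alpha),\qquad \eta=u_0\,u_+(X)\,\sigma v\in V\otimes R .
\]
We write $\ord$ for the order with respect to $(\m,X)$. The order of a vector, a differential form or a matrix is the least order of its entries. If $\phi$ is a coordinate of weight $\mu$, then $\phi(\eta)$ is homogeneous of degree $(\varpi,\mu-\sigma\omega)$. We call $\phi$ and $\mu$ \emph{neutral} if this number is zero. Finally, $D$ is the exterior derivative of $R$ over $S$.
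\end{notation}

\begin{theorem}\label{criterion}
Adopt Notation \ref{setup}. Let $e>1$ and $N$ be real numbers with the following properties.
\begin{enumerate}
\item[(i)] $\ord\phi(\eta)+\ell(\phi)/r\ge e$ for every neutral coordinate $\phi$.
\item[(ii)] For $0\le i\le q$ and all coordinates $\phi_1,\dots,\phi_i$,
\[
\ord\bigl(D\phi_1(\eta)\wedge\dots\wedge D\phi_i(\eta)\bigr)+\frac1r\sum_{h=1}^i\ell(\phi_h)+(q-i)(e-1)\ge N.
\]
\end{enumerate}
Then $s(I)\ge\lfloor N\rfloor$.
\end{theorem}

\begin{proof}
Choose $\gamma\in SL_{c+d}(\Q)$ so that $\xi=\gamma u\sigma v$ is regular. Put $\mathfrak a=\fA(\xi)$ and $J=\fJ(\xi)$. By Proposition \ref{linear}(a), $J/\mathfrak a$ is the canonical module of $S/I$. Let $\kappa=\ell(\sigma\omega)$. A nonzero coordinate of weight $\sigma\omega$ is neutral and takes a unit value at $\eta$. So (i) gives $\kappa>r$.

\medskip
\emph{Step 1. There is a cycle $\zeta_0\in\mathbf L_q$ of $\F\otimes_Ak$, of some level $r'\le r$, whose class in $\Tor_q^S(S/J,k)=\Tor_{q-1}^S(J,k)$ has nonzero image in $\Tor_{q-1}^S(J/\mathfrak a,k)$.}

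Replace all the parameters $a_\alpha$ of $u$ by variables $Z_\alpha$ of degree $-\ell(\alpha)>0$. This gives an element $\tilde u$ over $\tilde S=\Q[Z_\alpha]$, a point $\tilde\xi=\gamma\tilde u\sigma v$, and homogeneous ideals $\tilde{\mathfrak a},\tilde I,\tilde J$. A coordinate of level $j$ takes at $\tilde\xi$ a value of degree $\kappa-j$. In $S[Z]_{(\m,Z)}$ the elements $Z_\alpha-a_\alpha$ and $f_1(\tilde\xi),\dots,f_c(\tilde\xi)$ together form a regular sequence. By faithful flatness, $\tilde\xi$ is regular over $\tilde S_{(Z)}$. Thus Proposition \ref{linear} applies to $\tilde\xi$. The three ideals are perfect of grade $c$ and keep this grade in $S$, so their minimal resolutions specialize to those of $\mathfrak a,I,J$. It suffices to prove the claim over $\tilde S$.

A reduced word for $\sigma$ involves $s_y$. When it is read from the right, each new letter other than $s_x$ is adjacent to an earlier one, because $\sigma$ is minimal in $\sigma W_x$. Hence $\sigma\ge s_{y_d}\cdots s_{y_1}s_{x_q}\cdots s_{x_1}$, and the Demazure module generated by $\sigma v$ contains all of level zero. So the $c+d$ elements $f_i(\tilde u\sigma v)$ are nonzero. They have distinct torus weights and the same degree $\kappa$. Therefore they generate $\tilde I$ minimally.

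We next find a nonzero syzygy on them with coefficients of degree $r$. Let $\beta\colon V\otimes Y\to\Q$ be the $\mathfrak{sl}_{c+d}$-invariant pairing of the parts of level zero. It vanishes on $v\otimes v_y$ and on the image of every $F_i$. So it vanishes on the submodule generated by $v\otimes v_y$. Choose a weight vector $v'\in Y$ of depth zero and level $r$, with maximal weight. The vector $\sigma^{-1}v'$ is obtained from $v_y$ by applying operators $F_i$ with $i\ne x$, and these kill $v$. Thus $\sigma v\otimes v'$ lies in that submodule, and
\[
\beta(\tilde u\sigma v\otimes\tilde uv')=0 .
\]
This is a syzygy whose coefficients, the components of $\tilde uv'$ of level zero, have degree $r$. A positive root outside $\Phi(\sigma)$ has nonpositive level and depth, so its root space kills $v'$. By the Poincar\'e--Birkhoff--Witt theorem, the coefficients of $\tilde uv'$ span $U(\mathfrak n^+)v'$, which contains $v_y$. Hence the syzygy is nonzero.

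It follows that $\Tor_2^{\tilde S}(\tilde S/\tilde I,\Q)$ is nonzero in some degree $\kappa+r'$ with $r'\le r$. Since $\tilde J/\tilde{\mathfrak a}\cong\Ext^c(\tilde S/\tilde I,\tilde S)(-c\kappa)$, there is a nonzero class in $\Tor_{q-1}(\tilde J/\tilde{\mathfrak a},\Q)$ of degree $q\kappa-r'$. The module $\Tor_{q-1}(\tilde S/\tilde{\mathfrak a},\Q)$ is concentrated in degree $(q-1)\kappa$, which is smaller. So our class comes from $\Tor_q(\tilde S/\tilde J,\Q)$. By Proposition \ref{linear}(c) it is represented by a cycle in $\mathbf L_q$, and by its degree this cycle can be taken of level $r'$.

\medskip
\emph{Step 2. Lifting cycles.}

Let $\K$ be the Koszul complex on a regular system of parameters of $S$. Its associated graded complex resolves $k$. Hence a cycle of order $n$ in $\K_j$ is the boundary of an element of order at least $n-1$, provided that $j>0$ or $n>0$.

Let $\Omega=\K\otimes_S\Omega^\bullet_{R/S}$. Extend the differential $\partial$ of $\K$ to an $R$-linear derivation of $\Omega$ by $\partial(DX_\alpha)=(\deg X_\alpha)X_\alpha$, and let $D$ vanish on $\K$. Then $\partial D+D\partial$ is multiplication by the degree in the $X_\alpha$ and $DX_\alpha$. So a homogeneous cycle $\upsilon$ of degree $n>0$ is the boundary of $D\upsilon/n$. The substitution $X_\alpha\mapsto a_\alpha$ extends to a map $\rho\colon\Omega\to\K$ of differential graded $\K$-algebras. It does not decrease orders.

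For $\phi\in A$ put $\hat\phi=\phi(\gamma u_-\eta)\in R$, so that $\rho(\hat\phi)=\phi(\xi)$. If $\phi\in A_1$ is homogeneous for the level, then \eqref{light} gives
\begin{equation}\label{expand}
\hat\phi=\sum a'\phi'(\eta),\qquad a'\in S,\qquad \ord a'\ge\bigl(\ell(\phi')-\ell(\phi)\bigr)/r,
\end{equation}
where the $\phi'$ are coordinates. Let $\U_j(\lambda)\subset\Omega_j$ be the additive group generated by the elements $a\wedge D\phi_1(\eta)\wedge\dots\wedge D\phi_i(\eta)$, where the $\phi_h$ are coordinates, $a\in\K_{j-i}$, and
\[
\ord a\ge(j-i)(e-1)+\frac1r\Bigl(\sum_h\ell(\phi_h)-\lambda\Bigr).
\]
These groups are graded, are killed by $D$, and increase with $\lambda$. They satisfy $\U_j(\lambda)\wedge\U_{j'}(\lambda')\subset\U_{j+j'}(\lambda+\lambda')$. We claim the following.
\begin{itemize}
\item[$(*)$] Let $\lambda\le r$. If a cycle $\upsilon\in\Omega_j$ is a sum of terms $\hat\phi\,\upsilon'$ with $\phi\in A_1$ and $\upsilon'\in\U_j(\lambda-\ell(\phi))$, then $\upsilon\in\partial\,\U_{j+1}(\lambda)$.
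\end{itemize}
Treat the homogeneous components $\upsilon_n$ separately. For $n>0$, \eqref{expand} shows that $D\upsilon_n/n\in\U_{j+1}(\lambda)$. The component $\upsilon_0$ lies in $\K_j$. By \eqref{expand} and (i) its order is at least $e+j(e-1)-\lambda/r$, which is positive. So it is the boundary of an element of $\K_{j+1}$ of order at least $(j+1)(e-1)-\lambda/r$. This proves $(*)$.

\medskip
\emph{Step 3. The two cycles.}

Let $\hat\varphi$ be the differential of $\F\otimes_AR$, formed with $\phi\mapsto\hat\phi$. Starting from $\zeta_0$ and applying $(*)$ repeatedly, we find $\zeta_j\in\mathbf L_{q-j}\otimes\Omega_j$ for $j\le q-1$ with $\partial\zeta_{j+1}=\hat\varphi\zeta_j$. The coefficient in $\zeta_j$ of a basis element of level $n$ lies in $\U_j(r'-n)$. The complex $\F_{\ge1}\otimes_AS$ resolves $J$, and $\sum\pm\rho\zeta_j$ is a cycle in its tensor product with $\K$. So the image of $\rho\zeta_{q-1}$ in $J\otimes\K_{q-1}$ represents the class of $\zeta_0$, up to sign. The generators $f_1,\dots,f_c$ of $\fJ$ map into $\mathfrak a$, and the remaining generators have level one. By Step 1 we obtain a cycle
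\[
\zeta\in(J/\mathfrak a)\cdot\rho\,\U_{q-1}(r-1)
\]
whose class in $H_{c-2}(J/\mathfrak a\otimes\K)$ is nonzero.

Next we show that every class in $H_2(S/I\otimes\K)=\Tor_2^S(S/I,k)$ is represented by an element of $\rho\,\U_1(0)\wedge\K_1$. The minimal syzygies of $I$ come from $\tilde S$, and $\tilde S\to S$ factors through $R$. So it suffices to treat the class of a syzygy that lifts to a relation $\sum b_i\hat f_i=0$ with $b_i\in(\m,X)$. Write $b_i=\partial\beta_i$ with $\beta_i\in\Omega_1$ and $D\beta_i=0$. Then $\upsilon=\sum\hat f_i\beta_i$ is a cycle, and the class is represented, up to sign, by $\rho\chi$ for any $\chi$ with $\partial\chi=\upsilon$. For $n>0$ we have $D\upsilon_n\in\U_1(0)\wedge\Omega_1$ by \eqref{expand}. The component $\upsilon_0$ has order at least $e$, so it is the boundary of an element of $\K_2$ of order at least $e-1$. Thus we can choose $\chi\in\U_1(0)\wedge\Omega_1$.

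\medskip
\emph{Step 4. Conclusion.}

Since $J/\mathfrak a$ is the canonical module of the Artinian ring $S/I$, the multiplication
\[
H_2(S/I\otimes\K)\times H_{c-2}(J/\mathfrak a\otimes\K)\longrightarrow H_c(J/\mathfrak a\otimes\K)\cong k
\]
is a perfect pairing. So $\rho\chi\wedge\zeta\ne0$ for some $\chi$ as in Step 3. This product lies in $(J/\mathfrak a)\cdot\rho\,\U_q(r-1)\wedge\K_1$. By (ii), the elements of $\U_q(r-1)$ have order at least $N-(r-1)/r$. Orders are integers, so they have order at least $\lfloor N\rfloor$. Hence $\m^{\lfloor N\rfloor}$ does not annihilate $J/\mathfrak a$, and it is not contained in $I$.
\end{proof}

\section{Arbitrary codimension}\label{sec4}

In this section we prove parts (a) and (b) of Theorem \ref{main}. We begin with two lemmas in the setting of Notation \ref{setup}.

Let $K$ be the fraction field of $R$, on which $\ord$ is a valuation with values in $\mathbb Z$. Fix $\pi\in\m\setminus\m^2$, and extend $\ord$ to $\mathbb K=K(\pi^{1/n})$, where $n$ is sufficiently divisible. Let $\mathcal G$ be the group generated by $\G(\mathbb K)$ and the torus $\Hom(\Lambda,\mathbb K^*)$. For a linear function $h\colon\Lambda\to\frac1n\mathbb Z$, the torus element $\pi^h$ multiplies vectors of weight $\mu$ by $\pi^{h(\mu)}$. Orders are computed in bases defined over $\Q$. We call an element of $\mathcal G$ an \emph{isometry} if it and its inverse have order at least $0$ on every $L(\lambda)\otimes\mathbb K$.

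The first lemma is a form of the Cartan decomposition; compare \cite{GR}. It applies equally to every positive system obtained from the standard one by an element of $W$.

\begin{lemma}\label{cartan}
Let $\mathcal L$ be $\mathcal G$ or a Levi subgroup of $\mathcal G$, and let $T\in\mathcal L$. Let $\lambda$ be a sum of fundamental weights, and let $M$ be the irreducible $\mathcal L$-module with highest weight vector $v_\lambda$. Assume that the entries of $T$ on $M$ have orders bounded below.
\begin{enumerate}
\item[(a)] Suppose that the entry $\langle v_\lambda^*,Tv_\lambda\rangle$ has the least order among them. Then $T=n_-ln_+$, where $l$ is in the Levi subgroup of $\mathcal L$ given by the roots orthogonal to $\lambda$, and $n_\pm$ are isometries in the corresponding unipotent radicals.
\item[(b)] If $\lambda=\sum_i\omega_i$, then $T=k_1hk_2$, where $k_1,k_2\in\mathcal L$ are isometries and $h$ is a torus element with $\ord h(\alpha)\le0$ for all simple roots $\alpha$ of $\mathcal L$.
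\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entry in question is nonzero, so the Birkhoff decomposition gives $T=n_-ln_+$. The hypothesis implies that $n_-v_\lambda$ and $v_\lambda^*\circ n_+$ have order $0$. Write $n_-=\exp(\sum_jb_j)$ formally, with $b_j$ of height $-j$ in the nilradical. The map $b\mapsto bv_\lambda$ is defined over $\Q$. It is injective on the nilradical, because $b'bv_\lambda=(b',b)(\lambda,\alpha)v_\lambda$ for $b\in\mathfrak g_{-\alpha}$ and $b'\in\mathfrak g_\alpha$. Induction on $j$ now gives $\ord b_j\ge0$. So $n_-$ is an isometry, and likewise $n_+$.

(b) The orbits of $v_\lambda$ and $v_\lambda^*$ under the rational points of $\mathcal L$ span $M$ and its restricted dual. After multiplying $T$ on both sides by rational points, we may therefore apply (a), and $l=h$ lies in the torus. Its entry of least order on $M$ occurs at $\lambda$, and $\lambda-\alpha$ is a weight of $M$. Hence $\ord h(\alpha)\le0$.
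\end{proof}

The number $d$ enters through the next lemma.

\begin{lemma}\label{divisors}
Let $g$ be $u_0$ or $u_0u_+(X)$, let $\vartheta\ge\theta$ be rational, and put $T=\pi^{\ell/r}g\,\pi^{\vartheta p}$. Suppose that $T=k_1hk_2$ with isometries $k_1,k_2$ and a torus element $h$. Set $\nu=\ord\circ h$.
\begin{enumerate}
\item[(a)] $\nu\ge1$ on the weights of $Y$.
\item[(b)] Suppose that $w\in W$ satisfies $\nu(w\alpha_i)\le0$ for all $i$, and put $\nu_i=\nu(w\epsilon_i)$. Then $\nu_1\le\dots\le\nu_q$ are the $q$ smallest values of $\nu$ on the weights of $V$, counted with multiplicity, and
\[
\nu_1+\dots+\nu_q\ge d+1+(q-1)\vartheta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries of $g-1$ have order at least $1$, and $\ell$ and $p$ are nonnegative on $Y$. Together with \eqref{line}, this shows that $T$ has order at least $1$ on $Y$. The same is then true of $h$.

(b) For $i\le q$ the weight $\epsilon_i$ has multiplicity one, and every weight of $V$ other than $\epsilon_1,\dots,\epsilon_i$ is obtained from it by subtracting simple roots. This gives the first claim.

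Consider the weights $\tau_0=\omega_y$ and $\tau_j=\tau_{j-1}-\alpha_{y_{d+1-j}}$, $1\le j\le d$, of $Y$. Both $\epsilon_1+\dots+\epsilon_q$ and $\tau_0+\dots+\tau_d$ pair with the simple roots as $\omega_{x_q}$ does. So their difference $\lambda_0$ is fixed by $W$, and $L(\lambda_0)$ is one dimensional. We have $\ell(\lambda_0)=0$ and $p(\lambda_0)=-(\omega,\lambda_0)=q-1$. The action of $T$ on $L(\lambda_0)$ shows that $\nu(\lambda_0)=(q-1)\vartheta$. Therefore
\[
\nu_1+\dots+\nu_q=\sum_{j=0}^d\nu(w\tau_j)+(q-1)\vartheta,
\]
and we conclude by (a).
\end{proof}

\begin{theorem}\label{general}
Let $(S,\m)$ be a regular local ring of dimension $c\ge2$ containing $\Q$, and let $I$ be an $\m$-primary licci ideal. Then $d(I)\le s(I)+c-2$.
\end{theorem}

\begin{proof}
The case $c=2$ is \cite[Theorem 2.1]{HPUa}, and there is nothing to prove if $d(I)\le c-2$. So we may adopt Notation \ref{setup}.

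Write $\varpi=w\omega_y$, and let $\mathcal L$ be the Levi subgroup with simple roots $w\alpha_i$, $i\ne y$. It contains $T=\pi^{\ell/r}u_0\pi^{\theta p}$. Lemma \ref{cartan}(b) gives $T=k_1hk_2$ inside $\mathcal L$, where $\nu=\ord\circ h$ satisfies $\nu(w\alpha_i)\le0$ for $i\ne y$. The line $Y_\varpi$ is stable under $\mathcal L$, and $T$ acts on it by $\pi$. Thus $\nu(\varpi)=1$. Since $\varpi-w\alpha_y$ is a weight of $Y$, Lemma \ref{divisors}(a) gives $\nu(w\alpha_y)\le0$ as well. So Lemma \ref{divisors}(b) applies. We check the hypotheses of Theorem \ref{criterion} for
\[
e=\nu_q,\qquad N=\sum_{i=1}^q(\nu_i-1)\ \ge\ d-(c-2)(1-\theta).
\]
First, $e>(d+1)/q>1$.

The sum of the neutral weight spaces is stable under $\mathcal L$. A neutral weight $\mu$ has $(\varpi,\mu)=-P$, whereas $(\varpi,w\epsilon_i)=0$ for $i\le q$. So $T$ has order at least $\nu_q$ on this sum. If $\phi$ is neutral, then $\pi^{\ell(\phi)/r}\phi(\eta)=\phi(T\sigma v)$. This proves (i), and in particular
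\begin{equation}\label{neutral}
\ord\bigl(\pi^{\ell/r}u_0\sigma v\bigr)>(d+1)/q .
\end{equation}

By \eqref{light}, every root in $u_+$ has $\theta p(\alpha)\le1$. Hence
\[
\pi^{-\theta p}u_+(X)\pi^{\theta p}=\prod\exp\bigl(\pi^{-\theta p(\alpha)}X_\alpha E_\alpha\bigr)
\]
is an isometry whose partial derivatives have order at least $-1$. It follows that each vector $\pi\cdot\pi^{\ell/r}\,\partial\eta/\partial X_\alpha$ is the image under $T$ of a vector of order at least $0$. The operator $\bigwedge^iT$ has order $\nu_1+\dots+\nu_i$ on $\bigwedge^iV$. Therefore
\[
\ord\bigl(D\phi_1(\eta)\wedge\dots\wedge D\phi_i(\eta)\bigr)+\frac1r\sum_h\ell(\phi_h)\ge\sum_{h=1}^i(\nu_h-1),
\]
which gives (ii). By Theorem \ref{criterion}, $s(I)\ge\lfloor N\rfloor\ge d-c+2\ge d(I)-c+2$.
\end{proof}

\begin{remark}
The loss in this proof is $(c-2)(1-\theta)$. When $\theta=1$, it gives the conjectured bound in every codimension.
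\end{remark}

To remove the dependence on $c$ we need a version of \cite[Corollary 5.13]{HU87} without a grading. We include a proof.

\begin{proposition}\label{order}
Let $(S,\m)$ be a regular local ring of dimension $c\ge3$ containing $\Q$, and let $I\subset\m^\delta$ be an $\m$-primary licci ideal. Then $s(I)\ge(c-1)(\delta-1)$.
\end{proposition}

\begin{proof}
We first show that for $n\ge1$ and a system of parameters $\underline g=g_1,\dots,g_c$ with $g_i\in\m^{\delta_i}$,
\begin{equation}\label{colon}
(\underline g):\m^n\subset(\underline g)+\m^{\delta_1+\dots+\delta_c-c-n+1}.
\end{equation}
Let $\mathbf P$ be the minimal resolution of $S/\m^n$. An element $b$ of the left side gives a map of complexes $\mathbf P\to\K(\underline g)$. Its dual is a map of resolutions $\K(\underline g)^*\to\mathbf P^*$ with last component $b$. The differentials of $\mathbf P^*$ have orders $1,\dots,1,n$, and their initial forms again give a resolution. We can therefore lift the first component step by step to a second map of complexes, whose last component has order at least $\sum\delta_i-(c-1)-n$. The two maps are homotopic, so their last components agree modulo $(\underline g)$. This proves \eqref{colon}.

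Now put $n=q(\delta-1)$, and suppose that $\m^n\subset I\subset\m^\delta$. Write $I=\fI(\xi)$ with $\xi$ regular. We show that both inclusions survive a move $\exp(aE_i)$ for all but finitely many $a$. This contradicts Lemma \ref{walk}.

Only $i=z$ changes $I$. Let $O=S/\fC(\xi)$ and $\psi=\phi_{01}(\xi)/f_c(\xi)$. By Lemma \ref{plucker}, $\psi IO\subset O$, and up to a rescaling of $a$ the move replaces $IO$ by $(1+a\psi)IO$. Let $g\in I\cap\m^j$ be a nonzerodivisor on $O$. Then $\psi g\,\m^n\subset gO$, so $\psi g\in\m^jO$ by \eqref{colon}. Such elements $g$ generate $I\cap\m^j$. The case $j=\delta$ shows that the new ideal lies in $\m^\delta$. The case $j=n$ shows that $\psi$ is an endomorphism of $\m^nO$. For all but finitely many $a$, the map $1+a\psi$ is then an automorphism of $\m^nO$, and the new ideal contains $\m^n$.
\end{proof}

\begin{corollary}\label{twice}
Let $(S,\m)$ be a regular local ring containing $\Q$, and let $I\ne\m$ be an $\m$-primary licci ideal. Then $d(I)\le2s(I)-1$.
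\end{corollary}

\begin{proof}
After completing, write $S=k[[X_1,\dots,X_c]]$ and $I=(X_1,\dots,X_j,I')$, where $I'$ lies in the square of the maximal ideal of $k[[X_{j+1},\dots,X_c]]$. The ideal $I'$ is again licci; see \cite{HU07} and the proof of \cite[Theorem 3.1]{HPUb}. Passing to $I'$ changes neither $d(I)$ nor $s(I)$, so we may assume $I\subset\m^2$. If $c\le2$, then $d(I)\le s(I)$ and $s(I)\ge1$. If $c\ge3$, then $c-1\le s(I)$ by Proposition \ref{order}, and Theorem \ref{general} gives the result.
\end{proof}

\section{Codimension three}\label{sec5}

For $c=3$, Theorem \ref{general} misses the conjecture by one. We recover this unit by using that $\ord$ takes integer values on $K$. We keep the notation of Section \ref{sec4}. The next lemma was suggested by the folding of paths in \cite{GR}.

\begin{lemma}\label{gap}
Let $\psi$ be a linear form in the $\G(K)$-orbit of $f_1$, with $\psi(\sigma v)\ne0$. Put
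\[
\Gamma=\ord\psi(\sigma v)-\ord\bigl(\psi\circ\pi^{p/P}\bigr).
\]
Then $\Gamma=0$ or $\Gamma\ge1-1/P$.
\end{lemma}

\begin{proof}
Scale $\psi$ so that $\psi(\sigma v)=1$, and assume $\Gamma>0$. The form $\psi$ has finite support. Let $\vartheta>1/P$ be the least number with $\ord(\psi\circ\pi^{\vartheta p})\ge0$; we enlarge $\mathbb K$ if necessary. Let $\bar\psi$ be the reduction of $\psi\circ\pi^{\vartheta p}$ over the residue field of $\mathbb K$. It satisfies the dual form of \eqref{cas}. Its support contains $\sigma\omega$ and at least one other weight. Since $\psi$ is defined over $K$, we have $\vartheta p(\mu)\in\mathbb Z$ for every $\mu$ in the support.

The weight $\sigma\omega$ is the only one of depth zero, so it is a vertex of the convex hull of the support. Choose an edge at this vertex. Let $\sigma\omega+\beta$ be the next point of the support on the edge, and let $\sigma\omega+j\beta$ be the other end. Put $b=p(\beta)>0$.

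Apply \eqref{cas} to the pair $\sigma\omega,\ \sigma\omega+\beta$. The left side is nonzero. So there is a root $\alpha$ such that $\sigma\omega+\alpha$ and $\sigma\omega+\beta-\alpha$ lie in the support. Both must lie on the edge, which forces $\alpha=\beta$. In particular $(\beta,\beta)\le2$. The vertex $\sigma\omega+j\beta$ is extremal, so $j(\beta,\beta)=2b$, and thus $j\ge b$. The component of $\psi$ at this vertex has order $-\vartheta jb$. Therefore
\[
\Gamma\ge jb\,(\vartheta-1/P)\ge b\,(\vartheta bP-b)/P .
\]
As $\vartheta b$ is a positive integer, $b$ and $\vartheta bP-b$ are positive integers with sum at least $P$. Their product is at least $P-1$.
\end{proof}

\begin{theorem}\label{three}
Let $(S,\m)$ be a regular local ring of dimension three containing $\Q$, and let $I$ be an $\m$-primary licci ideal. Then $\m^{d(I)}\not\subset I$.
\end{theorem}

\begin{proof}
The claim is clear if $d(I)\le1$, so we may adopt Notation \ref{setup}, with $q=2$. Let $\delta$ be the order of $I$. If $2\delta\ge d+2$, we are done by Proposition \ref{order}. Assume then that $2\delta\le d+1$.

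For $\upsilon\in V\otimes K$ write $\bar\upsilon=\pi^{\ell/r}\upsilon$, and put $\delta'=\ord\bar\eta$. Applying \eqref{expand} to the generators of $I$ gives $\delta'\le\delta$. Hence
\begin{equation}\label{small}
2\delta'\le d+1 .
\end{equation}
Let $\mathcal V$ be the set consisting of $\eta$, its neutral part $\eta_0=u_0\sigma v$, and the vectors $\pi\,\partial\eta/\partial X_\alpha$. Every $\upsilon\in\mathcal V$ has $\ord\bar\upsilon\ge\delta'$. We claim that
\begin{equation}\label{wedge}
\ord(\bar\eta\wedge\bar\upsilon)\ge d+2\qquad\text{for all }\upsilon\in\mathcal V.
\end{equation}

Put $g=u_0u_+(X)$ and $T=\pi^{\ell/r}g\,\pi^{p/P}$. By \eqref{light}, as in the proof of Theorem \ref{general}, each $\upsilon\in\mathcal V$ satisfies
\begin{equation}\label{lattice}
\bar\upsilon=T\pi^{-p/P}\upsilon',\qquad\text{with }\upsilon'\in V\otimes K\text{ and }\ord(\pi^{-p/P}\upsilon')\ge0.
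\end{equation}
Write $T=k_1hk_2$ as in Lemma \ref{cartan}(b), with $\mathcal L=\mathcal G$. Lemma \ref{divisors} gives
\begin{equation}\label{sum}
\nu_1+\nu_2\ge d+1+1/P .
\end{equation}
Since $\bar\eta=T\sigma v$, we have $\nu_1\le\delta'$. So $\nu_2>\delta'$ by \eqref{small}. For $\upsilon\in\mathcal V$, the highest weight component of $k_1^{-1}\bar\upsilon$ has order at least $\delta'$, and its other components have order at least $\nu_2$. Thus $\ord(\bar\eta\wedge\bar\upsilon)\ge\delta'+\nu_2$. By \eqref{sum}, this proves \eqref{wedge} when $\delta'-\nu_1\ge1-1/P$.

Suppose now that $\delta'-\nu_1<1-1/P$. The reduction of $\pi^{-\delta'}\bar\eta$ satisfies \eqref{cas}. So there is a coordinate $\phi$ of extremal weight $w\sigma\omega$, $w\in W$, with $\ord\phi(\bar\eta)=\delta'$. As $\nu_2>\delta'$, the element $\phi(k_1v)$ has order zero, and hence $\ord(\phi\circ T)=\nu_1$. Lemma \ref{gap}, applied to $\phi\circ g$, now yields $\delta'=\nu_1$.

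We may therefore apply Lemma \ref{cartan}(a) to $w^{-1}T$, using the positive system for which $\sigma\omega$ is the highest weight of $V$. We get $w^{-1}T=n_-ln_+$. Here $n_\pm$ are isometries, $n_+$ fixes $\sigma v$, and $l$ preserves the part $V_j$ of $V$ of depth $j$, for each $j$. The order of $l$ on the line $V_0$ is $\delta'$. Write $\delta'+\lambda$ for its order on $V_1$. Looking at $V_0\wedge V_1$, we see that $2\delta'+\lambda\ge\nu_1+\nu_2$. By \eqref{sum} and \eqref{small},
\begin{equation}\label{slope}
\lambda-1/P\ge d+1-2\delta'\ge0 .
\end{equation}
Let $\mathfrak g_1$ be the part of $\mathfrak g$ of depth one. It maps isomorphically onto $V_1$ by acting on $\sigma v$, and $V_j=\mathfrak g_1V_{j-1}$. So $l$ has order at least $\delta'+j\lambda$ on $V_j$.

The element $\pi^{p/P}n_+\pi^{-p/P}$ is defined over $K$, because it is determined by the linear form $(\phi\circ g)/\phi(g\sigma v)$, as in the proof of Lemma \ref{cartan}(a). Thus \eqref{lattice} becomes
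\[
\bar\upsilon=wn_-\,l\,\pi^{-p/P}\upsilon'',\qquad\text{with }\upsilon''\in V\otimes K\text{ and }\ord(\pi^{-p/P}\upsilon'')\ge0.
\]
For $j\ge1$, the component of $\upsilon''$ in $V_j$ has positive order. Being defined over $K$, it has order at least $1$. By \eqref{slope}, the corresponding component of $l\pi^{-p/P}\upsilon''$ has order at least
\[
\delta'+1+j(\lambda-1/P)\ge d+2-\delta'.
\]
Since $\bar\eta=wn_-l\sigma v$, this completes the proof of \eqref{wedge}.

Finally we apply Theorem \ref{criterion} with $e=d+2-\delta'$ and $N=d$. By \eqref{small} we have $e>\delta'$ and $e>1$. By \eqref{neutral}, $\ord\bar\eta_0>\delta'$, so $\bar\eta-\bar\eta_0$ has order $\delta'$. The vectors $\bar\eta-\bar\eta_0$ and $\bar\eta_0$ have disjoint supports. Hence \eqref{wedge} gives $\ord\bar\eta_0\ge e$, which is condition (i).

Condition (ii) holds for $i=0$ because $2(e-1)\ge d$, and for $i=1$ because $(\delta'-1)+(e-1)=d$. By \eqref{wedge}, each $\bar\upsilon$ with $\upsilon\in\mathcal V$ is the sum of a multiple $a\bar\eta$, with $\ord a\ge0$, and a vector of order at least $e$. So the wedge product of two such vectors has order at least $d+2$. This is (ii) for $i=2$. We conclude that $s(I)\ge d\ge d(I)$.
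\end{proof}

\section{Sharpness and initial ideals}

We close with a family of ideals for which the conjectured bound is attained, although it fails for their initial ideals.

\begin{example}\label{ex}
Let $S=\Q[[x,y,z]]$, let $m\ge3$, and put
\[
I=(x^2-y^m,\ xy,\ xz)+z\,(y,z)^{m-1}.
\]
Then $I=(x^2-y^m,xy)+zI'$ is a basic double link of the licci ideal $I'=(x)+(y,z)^{m-1}$. So $I$ is licci. The $m+3$ displayed generators are minimal. A basis of $S/I$ consists of $x$, $y^m$, and the monomials in $y,z$ of degree less than $m$. Hence
\[
d(I)=s(I)=m .
\]
Adjoining new variables to $S$ and to $I$ gives examples with $d(I)=s(I)=m$ in every dimension $c\ge3$.

The ideal of initial forms of $I$ is
\[
(x^2,\ xy,\ xz,\ y^{m+1})+z\,(y,z)^{m-1}.
\]
It has top socle degree $m$ and deviation $m+1$. By Theorem \ref{three} it is not licci.
\end{example}

\end{document}
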